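\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[On the Binet formula for nearly linear recurrences]
{On the Binet formula for nearly linear recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akiyama, Evertse and Peth\H{o} showed that a complex sequence which obeys a
linear recursion up to a bounded error has an asymptotic Binet-type expansion
with explicit, non-zero coefficients, provided its characteristic polynomial is
separable. We give a short proof of the complete theorem. One Vandermonde
system splits the sequence into parts that satisfy recursions of order one.
Solving these gives the expansion. No coefficient can vanish, because a bounded
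part would yield a shorter nearly linear relation. The same argument covers
multiple roots.
\end{abstract}

\maketitle

\section{Introduction}

If one runs a linear recursion with real coefficients and rounds each new term
up to an integer, one obtains an orbit of a shift radix system \cite{ABBPT}.
Akiyama, Evertse and Peth\H{o} \cite{AEP} replaced the rounding by an arbitrary
bounded perturbation. Following them, we say that a complex sequence
$(a_n)_{n\ge 0}$ is a \emph{nearly linear recurrence sequence} (nlrs) if there
is a polynomial $P(x)=x^d+A_{d-1}x^{d-1}+\dots+A_0\in\C[x]$ for which the errors
\begin{equation}\label{error}
e_{n+d}=a_{n+d}+A_{d-1}a_{n+d-1}+\dots+A_0a_n\qquad(n\ge 0)
\end{equation}
are bounded. We always take the $P$ of least degree, which is unique and is
called the \emph{characteristic polynomial} of $(a_n)$. The minimality of $d$
means that
\begin{equation}\label{minimal}
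(B_0a_n+\dots+B_{d-1}a_{n+d-1})_{n\ge0}\ \text{ is unbounded}
\end{equation}
whenever $B_0,\dots,B_{d-1}\in\C$ are not all zero. The case $d=0$ is that of
bounded sequences, and we assume $d\ge1$ throughout. Put
\[
E=\sup_{n\ge d}|e_n|,\qquad
c(z)=\sum_{j=1}^{\infty}e_{d+j-1}z^{-j}\quad(|z|>1).
\]

Let $(\tilde a_n)$ and $(\hat a_n)$ be the solutions of the exact recursion
\begin{equation}\label{exact}
y_{n+d}+A_{d-1}y_{n+d-1}+\dots+A_0y_n=0
\end{equation}
whose first $d$ terms are $a_0,\dots,a_{d-1}$ and $0,\dots,0,1$, respectively.
If $P$ is separable, that is, has distinct roots $\alpha_1,\dots,\alpha_d$,
then (with $0^0=1$) there are unique constants $\tilde g_i,\hat g_i$ such that
\begin{equation}\label{binet}
\tilde a_n=\sum_{i=1}^d\tilde g_i\alpha_i^n,\qquad
\hat a_n=\sum_{i=1}^d\hat g_i\alpha_i^n\qquad(n\ge0).
\end{equation}
Our aim is a simple proof of the main theorem of \cite{AEP}, on which that
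paper bases its study of the growth and the common values of nlrs.

\begin{theorem}[{\cite[Theorem 1.1]{AEP}}]\label{main}
Let $(a_n)$ be an nlrs with separable characteristic polynomial $P$. Then $P$
has no root of modulus $<1$. Number the roots by non-increasing modulus, let
$r_1$ of them lie outside the unit circle and $r_2=d-r_1$ on it, and put
\[
\beta_i=\tilde g_i+\hat g_i\,c(\alpha_i)\qquad(1\le i\le r_1).
\]
Then every $\beta_i$ is non-zero, and
\begin{itemize}
\item[(i)] $a_n=\beta_1\alpha_1^n+\dots+\beta_{r_1}\alpha_{r_1}^n+O(1)$
when $r_1>0$, $r_2=0$;
\item[(ii)] $a_n=\beta_1\alpha_1^n+\dots+\beta_{r_1}\alpha_{r_1}^n+O(n)$
when $r_1>0$, $r_2>0$;
\item[(iii)] $a_n=O(n)$ when $r_1=0$, $r_2>0$.
\end{itemize}
\end{theorem}

The only earlier proof of the whole statement that we know is the original one.
It obtains the expansions from a convolution identity
\cite[Lemma 2.2]{AEP}, which goes back to \cite{Petho} and is verified by an
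induction with double sums. The non-vanishing needs a second argument. There
one shows that an nlrs of size $O(n)$ has all its characteristic roots on the
unit circle \cite[Lemma 2.1]{AEP}, applies this to the auxiliary nlrs
$a_n-\sum\beta_i\alpha_i^n$, and concludes by a divisibility relation between
characteristic polynomials.

Parts of the theorem occur elsewhere. The order one case appears, for iterated
rounding, in Odlyzko and Wilf \cite{OW}. The existence of an expansion as in
(i) is a case of the Hyers--Ulam stability of \eqref{exact}, see Popa
\cite{Popa}. Closest to our computation is that of Baias and Popa
\cite[Theorem 2.3]{BP}, who find the coefficients in case (i) by variation of
constants, as expressions in Vandermonde determinants. Their theorem does not
treat roots on the unit circle or the non-vanishing. Reduction to order one is
also familiar for shift radix systems: see \cite[Section 3.1]{KT} for the use
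of a left eigenvector of the companion matrix, and \cite[Section 2]{PTW} for
bounded nlrs.

Our proof, too, is a form of variation of constants, and that method is of
course classical. The simplification comes from one observation. If the varying
constants are defined directly from $d$ consecutive terms of $(a_n)$, then they
are sequences of the kind \eqref{minimal}, and so are unbounded by the very
definition of $d$. The estimate that produces $\beta_i$ then also shows
$\beta_i\ne0$, and the second argument disappears entirely. The convolution
identity is not needed either, and no determinant is evaluated. We use only the
invertibility of a Vandermonde matrix and the geometric series.

The complete proof is in Section \ref{proof_sec}. The remaining sections are
by-products: Section \ref{growth_sec} gives the order of growth of an nlrs and
the uniqueness of the $\beta_i$, and Section \ref{multiple_sec} removes the
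separability assumption.

\section{Proof of Theorem \ref{main}}\label{proof_sec}

Since the $\alpha_i$ are distinct, the Vandermonde matrix
$V=(\alpha_i^k)_{0\le k<d,\,1\le i\le d}$ is invertible. So for each $n\ge0$
there are unique numbers $u_1(n),\dots,u_d(n)$ with
\begin{equation}\label{window}
a_{n+k}=\sum_{i=1}^d u_i(n)\,\alpha_i^k\qquad(0\le k<d).
\end{equation}
Taking $k=0$ gives $a_n=u_1(n)+\dots+u_d(n)$, and taking $n=0$ gives
$u_i(0)=\tilde g_i$.

\begin{lemma}\label{parts}
Each sequence $(u_i(n))_{n\ge0}$ is unbounded and satisfies
\[
u_i(n+1)=\alpha_iu_i(n)+\hat g_i\,e_{n+d}.
\]
\end{lemma}

\begin{proof}
The sequence is of the form \eqref{minimal}, where $(B_0,\dots,B_{d-1})$ is the
$i$-th row of $V^{-1}$. This row is non-zero, so the sequence is unbounded.

Inserting \eqref{window} into \eqref{error} and using $P(\alpha_i)=0$, we get
$a_{n+d}=\sum_i u_i(n)\alpha_i^d+e_{n+d}$. As $(\hat a_k)$ begins with
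$0,\dots,0,1$, this and \eqref{window} give, for $0\le k<d$,
\[
a_{n+1+k}=\sum_{i=1}^d u_i(n)\alpha_i^{k+1}+e_{n+d}\,\hat a_k
=\sum_{i=1}^d\bigl(\alpha_iu_i(n)+\hat g_i\,e_{n+d}\bigr)\alpha_i^k .
\]
This is the system that defines the numbers $u_i(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Iterating the recursion of Lemma \ref{parts} yields
\[
u_i(n)=\tilde g_i\alpha_i^n+\hat g_i\sum_{j=1}^{n}e_{d+j-1}\alpha_i^{n-j}.
\]
If $|\alpha_i|<1$, the right-hand side is bounded, which the lemma forbids.
If $|\alpha_i|=1$, it is $O(n)$. If $|\alpha_i|>1$, we extend the sum to
infinity and find
\begin{equation}\label{tail}
|u_i(n)-\beta_i\alpha_i^n|
=\Bigl|\hat g_i\sum_{j>n}e_{d+j-1}\alpha_i^{n-j}\Bigr|
\le\frac{|\hat g_i|E}{|\alpha_i|-1}.
\end{equation}
Here $\beta_i\neq0$, because $u_i(n)$ is unbounded. Summing over $i$ gives (i),
(ii) and (iii).
\end{proof}

\begin{rem}
The proof gives the three error terms in one explicit inequality, valid for all
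$n\ge0$:
\[
\Bigl|a_n-\sum_{i\le r_1}\beta_i\alpha_i^n\Bigr|
\le\sum_{i\le r_1}\frac{|\hat g_i|E}{|\alpha_i|-1}
+\sum_{i>r_1}\bigl(|\tilde g_i|+n|\hat g_i|E\bigr).
\]
\end{rem}

\begin{rem}
The $i$-th row of $V^{-1}$ lists the coefficients of the Lagrange polynomial
$P(x)/\bigl(P'(\alpha_i)(x-\alpha_i)\bigr)$. Hence, up to a constant factor and
a shift of the index, $u_i$ is the auxiliary sequence used in
\cite[Lemma 2.1]{AEP} to remove a linear factor from a relation. Our exclusion
of roots of modulus $<1$ is in substance the one given there. What we use in
addition is that these $d$ sequences sum to $(a_n)$, each carrying exactly one
term of the expansion.
\end{rem}

\section{On the size of an nlrs}\label{growth_sec}

The system \eqref{window} also rules out persistent cancellation between roots
of equal modulus. Part (ii) below is \cite[Corollary 3.2]{AEP}, which is
obtained there from an averaging lemma for exponential sums.

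\begin{cor}
In the situation of Theorem \ref{main}, let $r_1>0$.
\begin{itemize}
\item[(i)] There are $C_1,C_2>0$ such that for all sufficiently large $n$,
\[
C_1|\alpha_1|^n\le\max_{0\le k<d}|a_{n+k}|\le C_2|\alpha_1|^n .
\]
\item[(ii)] If $a_n=\gamma_1\alpha_1^n+\dots+\gamma_{r_1}\alpha_{r_1}^n+O(n)$
with $\gamma_i\in\C$, then $\gamma_i=\beta_i$ for $1\le i\le r_1$.
\end{itemize}
\end{cor}

\begin{proof}
{\bf (i)} The upper bound follows from Theorem \ref{main}. The lower bound
holds because $u_1(n)=\beta_1\alpha_1^n+O(1)$ is a fixed linear combination of
$a_n,\dots,a_{n+d-1}$, and $\beta_1\ne0$.

{\bf (ii)} Inserting the assumed expansion into \eqref{window} and applying
$V^{-1}$, we obtain $u_i(n)=\gamma_i\alpha_i^n+O(n)$ for $i\le r_1$. By
\eqref{tail}, $(\gamma_i-\beta_i)\alpha_i^n=O(n)$, whence $\gamma_i=\beta_i$.
\end{proof}

\section{Multiple roots}\label{multiple_sec}

In \cite[Remark 2.1]{AEP} it is noted that part (iii) of Theorem \ref{main}
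extends to inseparable $P$, and the rest of that case is left for later. We
show that the argument of Section \ref{proof_sec} settles it. A comment in the
arXiv source file of \cite{AEP} indicates that Evertse had a formula of this
type, so we claim no priority for the statement.

Let $(a_n)$ have characteristic polynomial
$P(x)=\prod_{i=1}^h(x-\alpha_i)^{m_i}$ with distinct $\alpha_i$. No root is
zero, since otherwise $P(x)/x$ would violate \eqref{minimal}. We may therefore
use the classical fact that the $d$ sequences $(n^s\alpha_i^n)_{n\ge0}$, where
$1\le i\le h$ and $0\le s<m_i$, form a basis of the solutions of \eqref{exact};
see \cite[Chapter 2]{Elaydi}. In particular,
\[
\tilde a_n=\sum_{i=1}^h\tilde g_i(n)\alpha_i^n,\qquad
\hat a_n=\sum_{i=1}^h\hat g_i(n)\alpha_i^n
\]
with unique polynomials $\tilde g_i,\hat g_i$ of degree $<m_i$.

\begin{theorem}\label{multiple}
All roots of $P$ have modulus $\ge1$. For $|\alpha_i|>1$ the series
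\[
G_i(x)=\tilde g_i(x)+\sum_{j=1}^{\infty}e_{d+j-1}\,\alpha_i^{-j}\,\hat g_i(x-j)
\]
converges coefficientwise to a polynomial of degree exactly $m_i-1$, and
\[
a_n=\sum_{|\alpha_i|>1}G_i(n)\alpha_i^n+O(n^{\kappa}),
\]
where $\kappa$ is the largest multiplicity of a root on the unit circle, and
$\kappa=0$ if there is no such root.
\end{theorem}

\begin{proof}
For each $n$ there are unique polynomials $u_i(n;x)$ of degree $<m_i$ in $x$
such that
\[
a_{n+k}=\sum_{i=1}^h u_i(n;k)\,\alpha_i^k\qquad(0\le k<d).
\]
Their coefficients arise from $a_n,\dots,a_{n+d-1}$ by an invertible matrix
that does not depend on $n$. By \eqref{minimal}, each coefficient is an
unbounded function of $n$. The right-hand side solves \eqref{exact} as a
function of $k$, so its value at $k=d$ is $a_{n+d}-e_{n+d}$. As in Lemma
\ref{parts}, it follows that
\[
u_i(n+1;x)=\alpha_i\,u_i(n;x+1)+e_{n+d}\,\hat g_i(x).
\]
Since $u_i(0;x)=\tilde g_i(x)$, iteration gives
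\[
u_i(n;x)=\alpha_i^n\,\tilde g_i(x+n)
+\sum_{j=1}^n e_{d+j-1}\,\alpha_i^{n-j}\,\hat g_i(x+n-j).
\]

We read all estimates coefficientwise in $x$. For integers $l$, both
$\tilde g_i(x+l)$ and $\hat g_i(x+l)$ are $O\bigl((1+|l|)^{m_i-1}\bigr)$. Thus
$|\alpha_i|<1$ would give $u_i(n;x)=O(1)$, which is impossible, and
$|\alpha_i|=1$ gives $u_i(n;x)=O(n^{m_i})$. If $|\alpha_i|>1$, then the series
$G_i$ converges absolutely and
\[
u_i(n;x)-\alpha_i^nG_i(x+n)
=-\sum_{l=1}^{\infty}e_{d+n+l-1}\,\alpha_i^{-l}\,\hat g_i(x-l)=O(1).
\]
The coefficient of $x^{m_i-1}$ in $u_i(n;x)$ is unbounded, so
$\deg G_i=m_i-1$. The expansion now follows from $a_n=\sum_i u_i(n;0)$.
\end{proof}

\end{document}
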